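\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the monodromy formula\\ for cocycle twists of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chakraborty and Yamashita on cyclic homology pairings for $2$-cocycle twists of algebras graded by a discrete group. The twisted traces at a torsion conjugacy class are obtained by taking a power in a central extension, and one explicit $1$-cochain identifies their derivative with the class of the cocycle.
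\end{abstract}

\section*{Introduction}

As the noncommutative torus is deformed, the trace of a projection moves linearly, at a speed given by its pairing with the cyclic $2$-cocycle of Connes~\cite{Con85}. Elliott~\cite{Ell84} found an exponential formula of this kind for tori of any dimension, and Mathai~\cite{Mat06} studied the canonical trace on more general twisted group algebras. A common setting for these results is an algebra $A$ graded by a discrete group $G$, whose product is multiplied by $\omega^t=e^{t\omega_0}$ for a $\C$-valued $2$-cocycle $\omega_0$ on $G$.

The usual tool for such families is the Gauss--Manin connection of Getzler~\cite{Get93}. Yashinski~\cite{Yas12} integrated it for noncommutative tori, and Yamashita~\cite{Yam17} computed its monodromy on cocycles supported at the identity of $G$. Chakraborty and Yamashita~\cite{CY17} then treated every element $x\in G$ of finite order. To a cyclic cocycle $\phi$ on $A$ supported on the conjugacy class of $x$ they attach cocycles $\phi^{(t)}$ on the twisted algebras. Their main theorem~\cite[Theorem~3.7]{CY17} states that, for a periodic cyclic cycle $c$ of the algebra of smooth sections, the number
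\[
\langle \phi^{(t)}\lhd\exp(-t[\omega_0]),\ev_t c\rangle
\]
does not depend on $t$, provided the exponential exists in the cohomology of the centralizer of $x$. Their proof chooses an element conjugating $x$ to each member of its class. From these choices it builds twisted traces, by means of an explicit homotopy on the Hochschild complex, and then a $1$-cochain whose coboundary is found by repeated use of the cocycle identity. The Cartan homotopy formula relates the outcome to the derivative of the pairing.

Our aim is to prove the same theorem without these constructions. If $g_0\cdots g_n$ has order $m$, then the $m$-th power of the corresponding product in the central extension defined by $\omega_0$ is a complex number $m\Omega(g_0,\dots,g_n)$. The function $\Omega$ is cyclically invariant because this power is central, and so it gives traces $\tau_t$ on the section algebra of the twisted group algebras. The $(b+B)$-coboundary of
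\[
\theta_t(r_0,r_1)=\tau_t(r_0\,\partial r_1)+\tfrac12\Omega(g_0,g_1)\,\tau_t(r_0r_1)
\qquad(r_i\text{ homogeneous of degree }g_i)
\]
is then the derivative of $\tau_t$ minus a cocycle representing $[\omega_0]$. Checking this takes two lines, and the theorem follows by naturality of the cup product.

The idea of passing from the group algebra to $A$ through the coaction is taken from~\cite{CY17}, and the first term of $\theta_t$ is the lowest-degree piece of the homotopy of Rinehart~\cite{Rin63} and Getzler. For $x=e$, twisted and untwisted cocycles on group algebras are also compared by Azzali and Wahl~\cite[Appendix]{AW13}. No result of~\cite{CY17} is used below, and the results we quote are the standard ones that give the statement its meaning.

Section~1 fixes conventions. Section~2 constructs $\Omega$ and the cocycles $\phi^{(t)}$. Section~3 proves the theorem, together with an infinitesimal form that needs no assumption on $[\omega_0]$. Section~4 is a supplement on Schwartz completions, where the explicit form of $\Omega$ removes the need for a bound on the conjugacy length function.

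\section{Preliminaries}

\subsection{Cyclic modules and cup product}

All algebras are unital and complex. We write $C(A)$ for the cyclic module with $C_n(A)=A^{\otimes n+1}$. For a cyclic module $M$, the groups $\HP_*(M)$ and $\HP^*(M)$ are computed with the differential $b+B$ of~\cite{Lod98}, from infinite sequences of chains and from finite sequences of cochains respectively. (Normalized chains give the same groups.) Cyclic cochains are annihilated by $B$. For a $1$-cochain $\theta$ on an algebra,
\[
b\theta(a_0,a_1,a_2)=\theta(a_0a_1,a_2)-\theta(a_0,a_1a_2)+\theta(a_2a_0,a_1),\qquad
B\theta(a)=\theta(1,a)+\theta(a,1).
\]

Let $M\times M'$ be the degreewise tensor product, so that $C(A)\times C(A')=C(A\otimes A')$. The cyclic Eilenberg--Zilber theorem gives the cup product
\[
\cup\colon \HP^*(M)\otimes\HP^*(M')\to\HP^*(M\times M'),
\]
which is natural in both modules, is associative, and has the unit $1\in\HP^0(\C)$; see~\cite{HJ87} and~\cite[Chapter~4]{Lod98}. A trace $\sigma$ on $A'$ defines a morphism $\sigma^\natural\colon C(A')\to C(\C)$ by $r_0\otimes\dots\otimes r_n\mapsto\sigma(r_0\cdots r_n)$, which pulls $1$ back to $[\sigma]$. Naturality therefore gives
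\begin{equation}\label{eq:cup-trace}
\phi\cup[\sigma]=(\Id\times\sigma^\natural)^*\phi .
\end{equation}

\subsection{Group cohomology acting on graded algebras}
\label{sec:action}

Throughout, $G$ is a discrete group and $x\in G$ has finite order $m$. Its conjugacy class is denoted by $X$ and its centralizer by $Z=C_G(x)$, and we put $N=Z/\langle x\rangle$. A tuple $(g_0,\dots,g_n)$ is \emph{admissible} if $g_0\cdots g_n\in X$. A group $2$-cocycle is \emph{normalized} if it vanishes at $(g,h)$ whenever $g$, $h$ or $gh$ equals $e$.

Let $A=\bigoplus_g A_g$ be a $G$-graded algebra. In formulas, $a_i$ always lies in $A_{g_i}$. The tensors $a_0\otimes\dots\otimes a_n$ with admissible degrees span a direct summand $C^x(A)$ of $C(A)$. We write $\HP^*(A)_x$ for its periodic cohomology, and extend its cochains to $C(A)$ by zero. Let $\lambda_g$ be the standard basis of $\C[G]$. The coaction $\alpha\colon A\to A\otimes\C[G]$, given by $a\mapsto a\otimes\lambda_g$ on $A_g$, defines
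\[
\phi\lhd\psi=\alpha^*(\phi\cup\psi).
\]
This makes $\HP^*(\C[G])_x$ a ring and $\HP^*(A)_x$ a module over it. The unit is the trace $\tau^x$ given by the indicator function of $X$.

The cohomology of $Z$ enters through the following standard facts.
\begin{itemize}
\item[(a)] Inflation $H^*(N;\C)\to H^*(Z;\C)$ is a ring isomorphism, since $\langle x\rangle$ is finite.
\item[(b)] Karoubi's embedding $H^*(N;\C)\to\HP^*(\C[N])_e$ is a ring homomorphism; see~\cite{Kar83} and~\cite[Section~3]{Yam17}. A class of degree two has a normalized representative $\nu$, and is sent to the cyclic cocycle with value $\nu(g_1,g_2)$ on the triples with $g_0g_1g_2=e$.
\item[(c)] The inclusion $C^x(\C[Z])\to C^x(\C[G])$ induces an isomorphism on $\HP^*$; see~\cite{Bur85} and~\cite[Section~7.4]{Lod98}.
\end{itemize}
Together with the quotient map $C^x(\C[Z])\to C^e(\C[N])$, they yield a ring homomorphism
\[
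H^*(Z;\C)\to\HP^*(\C[G])_x,
\]
through which $H^*(Z;\C)$ acts on $\HP^*(A)_x$. For a $2$-cocycle $\omega_0$ on $G$, we use $[\omega_0]$ both for the class of its restriction to $Z$ and for the image of that class.

\subsection{Twisted products}

Fix a normalized $\C$-valued $2$-cocycle $\omega_0$ on $G$, and let $t\in I=[0,1]$. The algebra $A_{\omega^t}$ is the graded space $A$ with the product $a_0*_ta_1=e^{t\omega_0(g_0,g_1)}a_0a_1$. The algebra of smooth sections is $\Gamma(A)=C^\infty(I)\otimes A$, with product $*_t$ at the point $t$. It comes with homomorphisms $\ev_t\colon\Gamma(A)\to A_{\omega^t}$. We abbreviate $\Gamma(\C[G])$ to $\Gamma$. All tensor products are algebraic and over $\C$ until Section~4.

\section{Traces from the central extension}

Let $E$ be the group $\C\times G$ with product $(z,g)(w,h)=(z+w+\omega_0(g,h),gh)$, and put $\tilde g=(0,g)$. The product of an admissible tuple has order $m$, so we can define $\Omega$ on such tuples by
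\begin{equation}\label{eq:Omega}
(\tilde g_0\cdots\tilde g_n)^m=\bigl(m\,\Omega(g_0,\dots,g_n),\,e\bigr).
\end{equation}

\begin{lemma}\label{lem:Omega}
The function $\Omega$ is invariant under cyclic permutations, and for $0\le i<n$ it satisfies
\[
\Omega(g_0,\dots,g_n)=\omega_0(g_i,g_{i+1})+\Omega(g_0,\dots,g_ig_{i+1},\dots,g_n).
\]
\end{lemma}

\begin{proof}
A cyclic permutation replaces $\tilde g_0\cdots\tilde g_n$ by a conjugate, which leaves the central element~\eqref{eq:Omega} unchanged. The formula follows from $\tilde g\tilde h=(\omega_0(g,h),e)\,\widetilde{gh}$.
\end{proof}

Write $\xi(y)=\Omega(y)$ for $y\in X$. Multiplying out in $E$ gives
\begin{equation}\label{eq:explicit}
\xi(y)=\frac1m\sum_{k=0}^{m-1}\omega_0(y^k,y),\qquad
\Omega(g_0,\dots,g_n)=\sum_{i=1}^n\omega_0(g_0\cdots g_{i-1},g_i)+\xi(g_0\cdots g_n).
\end{equation}
In particular $\Omega$ is linear in $\omega_0$. For a coboundary $d\beta(g,h)=\beta(g)+\beta(h)-\beta(gh)$ both sums telescope, and $\Omega(g_0,\dots,g_n)=\sum_i\beta(g_i)$.

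\begin{example}
Let $W(a,b)=(-a-b,a)$ generate an action of $\Z_3$ on $\Z^2$, and on $\Z^2\rtimes\Z_3$ take $\omega_0((u,i),(v,j))=\det(u,W^iv)$. For $y=((a,b),1)$ and $u=(a,b)$, the relation $1+W+W^2=0$ gives $\xi(y)=\frac13\det(u,Wu)=\frac13(a^2+ab+b^2)$, in agreement with~\cite[Example~2.3]{CY17}.
\end{example}

\subsection{Rescaling cyclic chains}

\begin{proposition}\label{prop:R}
The map
\[
R_t\colon C^x(A_{\omega^t})\to C^x(A),\qquad
a_0\otimes\dots\otimes a_n\mapsto e^{t\Omega(g_0,\dots,g_n)}\,a_0\otimes\dots\otimes a_n
\]
is an isomorphism of cyclic modules. Writing $\phi^{(t)}=R_t^*\phi$, we have $(\phi\lhd\psi)^{(t)}=\phi^{(t)}\lhd\psi$.
\end{proposition}

\begin{proof}
The map is bijective. By Lemma~\ref{lem:Omega} it commutes with the cyclic operator and the faces. It commutes with the degeneracies because $\tilde e$ is the unit of $E$. The last claim follows from $\alpha R_t=(R_t\times\Id)\alpha$ and naturality of the cup product.
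\end{proof}

\begin{remark}
These are the cocycles $\phi^{(t)}$ of~\cite{CY17}. There they are defined by the factor $e^{t\Omega}$, with $\Omega$ as in the second formula of~\eqref{eq:explicit}, and with a function $\xi$ that has two properties: $\omega_0(g,h)+\xi(gh)=\omega_0(h,g)+\xi(hg)$ for $gh\in X$, and $\xi(x)=\beta(x)$ where $\omega_0=d\beta$ on $\langle x\rangle$. Our $\xi$ has both properties. They determine $\xi$, because every element of $X$ can be written as $hg$ with $gh=x$.
\end{remark}

\section{Monodromy formula}

Let $T_t\colon C(\Gamma(A))\to C^x(A)$ be the morphism obtained by applying $\ev_t$, projecting to $C^x(A_{\omega^t})$, and applying $R_t$. Thus $\langle\phi^{(t)},\ev_tc\rangle=\langle\phi,T_tc\rangle$.

\subsection{Twisted group algebras}

Let $\Omega_1$ be the restriction of $\Omega$ to pairs, regarded as a $1$-cochain on $C^x(\C[G])$. On admissible triples we put
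\begin{equation}\label{eq:kappa}
\kappa(g_0,g_1,g_2)=\omega_0(g_1,g_2)-\tfrac12\,b\Omega_1(g_0,g_1,g_2).
\end{equation}

\begin{lemma}\label{lem:kappa}
The cochain $\kappa$ is a cyclic cocycle, and its class in $\HP^0(\C[G])_x$ is $[\omega_0]$.
\end{lemma}

\begin{proof}
The Hochschild coboundary of the first term in~\eqref{eq:kappa} is $d\omega_0(g_1,g_2,g_3)=0$, so $b\kappa=0$. Applying Lemma~\ref{lem:Omega} to the three terms of $b\Omega_1$ gives
\[
2\kappa(g_0,g_1,g_2)=\omega_0(g_0,g_1)+\omega_0(g_1,g_2)+\omega_0(g_2,g_0)-\Omega(g_0,g_1,g_2),
\]
so $\kappa$ is cyclic.

By fact (c) of Section~\ref{sec:action}, we may compute the class on the tuples in $Z$ with product $x$. On $Z$ write $\omega_0=\nu+d\beta$, where $\nu$ is inflated from a normalized cocycle on $N$. Since $\kappa$ is linear in $\omega_0$, the two summands can be treated separately. For $\nu$, formula~\eqref{eq:explicit} gives $\xi(x)=0$ and $\Omega_1=0$. Its contribution is thus $\nu(g_1,g_2)$, which represents $[\omega_0]$ by fact (b). For $d\beta$, we have $\Omega_1=\beta(g_0)+\beta(g_1)$, while $d\beta(g_1,g_2)$ is $b$ applied to $(g_0,g_1)\mapsto\beta(g_1)$. Its contribution is thus the coboundary of the cyclic cochain $\frac12(\beta(g_1)-\beta(g_0))$.
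\end{proof}

Consider the functionals $\tau_t=T_t^*\tau^x$ on $\Gamma$. They are traces on one and the same algebra, so their derivative $\dot\tau_t$ is a trace too. Both vanish on $f\lambda_g$ for $g\notin X$, while for $g\in X$
\[
\tau_t(f\lambda_g)=e^{t\xi(g)}f(t),\qquad \dot\tau_t(f\lambda_g)=e^{t\xi(g)}\bigl(f'(t)+\xi(g)f(t)\bigr).
\]
For $r_i=f_i\lambda_{g_i}$ with admissible degrees and a cochain $\chi$ on $C^x(\C[G])$, formula~\eqref{eq:explicit} shows that
\begin{equation}\label{eq:T}
\tau_t(r_0\cdots r_n)=e^{t\Omega(g_0,\dots,g_n)}f_0(t)\cdots f_n(t),\qquad
T_t^*\chi(r_0,\dots,r_n)=\chi(g_0,\dots,g_n)\,\tau_t(r_0\cdots r_n).
\end{equation}
Define $\partial$ on $\Gamma$ by $\partial(f\lambda_g)=f'\lambda_g$. Differentiating the twisted product gives
\begin{equation}\label{eq:leibniz}
\partial(r_1r_2)=(\partial r_1)r_2+r_1\,\partial r_2+\omega_0(g_1,g_2)\,r_1r_2 .
\end{equation}

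\begin{lemma}\label{lem:theta}
The cochain $\theta_t(r_0,r_1)=\tau_t(r_0\,\partial r_1)+\frac12T_t^*\Omega_1(r_0,r_1)$ on $\Gamma$ satisfies
\[
(b+B)\theta_t=\dot\tau_t-T_t^*\kappa .
\]
\end{lemma}

\begin{proof}
All terms vanish on non-admissible degrees. For $r=f\lambda_g$ with $g\in X$, the equalities $\partial1=0$ and $\Omega(e,g)=\Omega(g,e)=\xi(g)$ give
\[
B\theta_t(r)=\tau_t(\partial r)+\xi(g)\tau_t(r)=\dot\tau_t(r).
\]
By the trace property and~\eqref{eq:leibniz}, applying $b$ to the first term of $\theta_t$ gives
\[
\tau_t\bigl(r_0\,(r_1\,\partial r_2-\partial(r_1r_2)+(\partial r_1)r_2)\bigr)=-\omega_0(g_1,g_2)\,\tau_t(r_0r_1r_2).
\]
As $T_t^*$ commutes with $b$, we get $b\theta_t=-T_t^*\kappa$ from~\eqref{eq:kappa} and~\eqref{eq:T}.
\end{proof}

\subsection{General graded algebras}

The exponential $\exp(t[\omega_0])$ exists in $H^*(Z;\C)=\bigoplus_kH^k(Z;\C)$ exactly when $[\omega_0]$ is nilpotent. The second assertion below is therefore~\cite[Theorem~3.7]{CY17}.

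\begin{theorem}\label{thm:main}
Let $x\in G$ have finite order, let $A$ be a $G$-graded algebra, and let $\phi\in\HP^*(A)_x$ and $c\in\HP_*(\Gamma(A))$. Then $\langle\phi^{(t)},\ev_tc\rangle$ is smooth in $t$, and
\begin{equation}\label{eq:ode}
\frac{d}{dt}\langle\phi^{(t)},\ev_tc\rangle=\langle\phi^{(t)}\lhd[\omega_0],\ev_tc\rangle .
\end{equation}
If $[\omega_0]$ is nilpotent in $H^*(C_G(x);\C)$, then $\langle\phi^{(t)}\lhd\exp(-t[\omega_0]),\ev_tc\rangle$ is independent of $t$.
\end{theorem}

\begin{proof}
Let $j\colon\Gamma(A)\to A\otimes\Gamma$ be the homomorphism $fa\mapsto a\otimes f\lambda_g$ for $a\in A_g$. On homogeneous tensors, the definition of $T_t$ and~\eqref{eq:T} give
\begin{equation}\label{eq:squares}
T_t=(\Id\times\tau_t^\natural)\,j,\qquad \alpha\,T_t=(\Id\times T_t)\,j .
\end{equation}
Choose representatives of $\phi$ and $c$. By the first identity, $\langle\phi,T_tc\rangle$ is a finite sum of terms $\phi(a_0,\dots,a_n)\,\tau_t(r_0\cdots r_n)$ with $a_i\in A$ and $r_i\in\Gamma$ fixed. It is thus smooth, and its derivative is obtained by replacing $\tau_t$ with $\dot\tau_t$. Using in turn~\eqref{eq:cup-trace}, Lemma~\ref{lem:theta}, and naturality with the second identity in~\eqref{eq:squares}, we find
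\[
\frac{d}{dt}\langle\phi,T_tc\rangle
=\langle\phi\cup[\dot\tau_t],jc\rangle
=\langle\phi\cup T_t^*[\kappa],jc\rangle
=\langle\phi\lhd[\kappa],T_tc\rangle .
\]
By Lemma~\ref{lem:kappa} and Proposition~\ref{prop:R}, this is~\eqref{eq:ode}.

Now put $F_k(t)=\langle(\phi\lhd[\omega_0]^k)^{(t)},\ev_tc\rangle$. Applying~\eqref{eq:ode} to $\phi\lhd[\omega_0]^k$ gives $F_k'=F_{k+1}$, and hence
\[
\frac{d}{dt}\sum_{k=0}^{n}\frac{(-t)^k}{k!}F_k(t)=\frac{(-t)^n}{n!}F_{n+1}(t).
\]
When $[\omega_0]^{n+1}=0$, the right side vanishes, and the sum on the left is the pairing in the statement.
\end{proof}

\begin{corollary}[{\cite[Corollary~3.8 and Theorem~3.4]{CY17}}]
If $[\omega_0]$ is nilpotent, then
\[
\langle\phi^{(t)},\ev_tc\rangle=\langle\phi\lhd\exp(t[\omega_0]),\ev_0c\rangle .
\]
If $C_G(x)$ is finite, then $\langle\phi^{(t)},\ev_tc\rangle$ is constant.
\end{corollary}

\begin{proof}
The first claim is Taylor's formula for the polynomial $F_0$. For the second, $H^2(Z;\C)=0$.
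\end{proof}

\begin{remark}
The sign in the exponent depends on the total differential. Lemma~\ref{lem:theta} also gives $(b-B)\theta_t=-\dot\tau_t-T_t^*\kappa$, so for $b-B$ the same proof works with $-[\omega_0]$ in place of $[\omega_0]$. The paper~\cite{CY17} writes $b-B$, but normalizes periodicity by the cocycle $v(1,1,1)=-\frac12$ on $\C$, which is the normalization for $b+B$. Our sign agrees with that normalization and with its Theorem~3.7. The opposite sign appears in its Theorem~4.8.
\end{remark}

\section{Schwartz completions}

Fix a length function $\ell$ on $G$. A function on $G^{n+1}$ has \emph{polynomial growth} if it is bounded by $C\prod_i(1+\ell(g_i))^k$ for some $C$ and $k$. In this section $\omega_0$ is purely imaginary and of polynomial growth.

Let $\cS$ be the algebra $S_1(G)$ of functions $a$ such that $(1+\ell)^ka\in\ell_1(G)$ for all $k$, or, if $G$ has rapid decay, its $\ell_2$-analogue $H_\ell^\infty(G)$. Both are Fr\'echet algebras under convolution~\cite{Jol90}, with norms that are monotone in $|a|$. Since $|\omega^t|=1$ and a derivative in $t$ costs only a factor $\omega_0$, the twisted products extend continuously to $\cS$ and to $C^\infty(I;\cS)$. The latter algebra contains $\Gamma$ as a dense subalgebra. We now use completed projective tensor products and continuous cochains.

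Call a cochain $\phi$ on $\C[G]$ \emph{absolutely bounded} if, for some continuous norm on $\cS$,
\[
\sum_{g_0,\dots,g_n}|\phi(g_0,\dots,g_n)\,a_0(g_0)\cdots a_n(g_n)|\le\|a_0\|\cdots\|a_n\|\qquad(a_i\in\cS).
\]
Evaluating on the $\lambda_g$ shows that a continuous cochain has polynomial growth. For $S_1(G)$ it is therefore absolutely bounded. The same holds for cochains on $H^\infty_\ell(G)$ supported on $X$ when $\tau^x$ is continuous, for instance when $x=e$. Indeed, the sum is then dominated by $\tau^x$ of the convolution of the functions $C(1+\ell)^k|a_i|$.

By~\eqref{eq:explicit}, $\Omega$ and $\kappa$ have polynomial growth. Thus $[\kappa]$ is a canonical lift of $[\omega_0]$ to $\HP^0(S_1(G))$.

\begin{theorem}\label{thm:smooth}
Let $\phi$ be an absolutely bounded cyclic cocycle supported on $X$, and let $c\in\HP_*(C^\infty(I;\cS))$. Then $\phi^{(t)}$ is continuous, and
\[
\frac{d^k}{dt^k}\langle\phi^{(t)},\ev_tc\rangle=\langle(\phi\lhd[\kappa]^k)^{(t)},\ev_tc\rangle\qquad(k\ge0).
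\]
If $[\kappa]$ is nilpotent in $\HP^*(S_1(G))$, then $\langle(\phi\lhd\exp(-t[\kappa]))^{(t)},\ev_tc\rangle$ is independent of $t$.
\end{theorem}

\begin{proof}
The cup product, and the homotopies that express its properties, are universal linear combinations of structure maps of the two factors. They are thus available for any pair of cocyclic spaces, and we only have to specify the spaces in which the proof of Theorem~\ref{thm:main} takes place.

Let $P$ consist of the absolutely bounded cochains supported on $X$, and $Q$ of the cochains of polynomial growth. Both are cocyclic spaces, and pointwise multiplication maps $P\times Q$ to $P$. This defines $\lhd$ and shows that $\phi^{(t)}$ is continuous. Let $Q_t$ consist of the cochains on $\Gamma$ of the form
\[
(f_0\lambda_{g_0},\dots,f_n\lambda_{g_n})\mapsto
p(g_0,\dots,g_n)\prod_if_i(t)+\sum_k p_k(g_0,\dots,g_n)\,f_k'(t)\prod_{i\ne k}f_i(t)
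\qquad(p,p_k\in Q).
\]
It is a cocyclic space by~\eqref{eq:leibniz}, and it contains $\tau_t$, $\dot\tau_t$, $\theta_t$ and $T_t^*Q$. For $\psi\in P$, the pullback by $j$ of the tensor product of $\psi$ with such a cochain is
\[
(\psi p)(a_0(t),\dots,a_n(t))+\sum_k(\psi p_k)(a_0(t),\dots,a_k'(t),\dots,a_n(t)),
\]
which is continuous in $a_i\in C^\infty(I;\cS)$. So $j^*$ maps $P\times Q_t$ to the continuous cochains, and by density it is a morphism of cocyclic spaces. The equalities of classes in the proof of Theorem~\ref{thm:main} therefore hold in continuous cohomology.

It remains to justify the differentiation. For $\psi\in P$, the second $t$-derivative of $T_t^*\psi$ involves at most two derivatives of the arguments and two factors $\Omega$. It is thus bounded by a continuous norm on the projective tensor product, uniformly in $t$. The first-order Taylor estimate for $\langle T_t^*\psi,c\rangle$ then passes from algebraic tensors to the completion, and the rest of the proof is unchanged.
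\end{proof}

\begin{remark}
Theorem~\ref{thm:smooth} is a variant of~\cite[Theorem~4.8]{CY17}. It assumes neither the Baum--Connes property nor a bound on the conjugacy length function. On the other hand, we require the exponential to exist in continuous cohomology, where the pairing takes place. For $H_\ell^\infty(G)$ we also require absolute boundedness, which ensures that $\phi^{(t)}$ is continuous, and we make no claim about other cocycles on that algebra.
\end{remark}

\end{document}
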